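# Sharp Convergence Rates of Entropic Schemes for Gradient Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropic JKO scheme replaces the Wasserstein distance in the implicit Euler method by its entropic regularization. With time step $\tau$ and regularization $\varepsilon$, the best known error bound is of order $\tau+\sqrt{\varepsilon/\tau}$. We determine the exact order of the error for nonlinear diffusions with a semiconvex potential and a convex pressure comparable to $s^m$. For bounded, compactly supported data with finite slope, the error is $O(\tau+\varepsilon/\tau)$ if $1\le m\le2$, and $O(\tau+(\varepsilon/\tau)^{m/(2m-2)})$ if $m>2$. Both bounds are attained. For the porous medium equation with a non-degenerate initial pressure, the order $\tau+\varepsilon/\tau$ holds for every $m$. We also prove that the scheme stays within $O(\tau+\sqrt\varepsilon)$ of the flow with added viscosity $\varepsilon/(4\tau)$. The main tool is an evolution variational inequality for the entropic step.

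## 1. Introduction

### 1.1 Motivation

The scheme of Jordan, Kinderlehrer and Otto (JKO) [14] approximates the equation
$$\partial_t\rho=\Delta p(\rho)+\operatorname{div}(\rho\nabla v)\tag{1.1}$$
by implicit Euler steps of size $\tau$ in the Wasserstein metric. Peyré [17] proposed adding to each transport problem $\varepsilon$ times the entropy of the plan. The steps can then be computed by Sinkhorn iterations, at the price of a spurious viscosity
$$\kappa:=\frac{\varepsilon}{4\tau}.$$
These iterations slow down as $\varepsilon$ decreases, so one would like to take $\varepsilon$ as large as the desired accuracy permits. This requires knowing exactly how the error depends on both parameters.

### 1.2 Related Work

*Convergence of the entropic scheme.* Carlier, Duval, Peyré and Schmitzer [7] proved convergence to (1.1) on $\mathbb R^n$, along subsequences and without a rate, when $\varepsilon|\log\varepsilon|=O(\tau^2)$. They asked whether this condition is optimal. On the torus, Baradat, Hraivoronska and Santambrogio [4] showed that $\varepsilon=o(\tau)$ suffices. They also showed that for fixed $\kappa$ the limit equation contains the extra term $\kappa\Delta\rho$.

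*Convergence rates.* Baradat and Cherf [3] obtained the Wasserstein bound $O(\sqrt\tau+\sqrt\kappa)$ for a general class of energies that are semiconvex along generalized geodesics. The contraction theorem of [9] removes the term $\sqrt\tau$ from their comparison of the entropic and classical schemes. Together with the classical error estimate [1, Thm. 4.0.4], this gives $O(\tau+\sqrt\kappa)$ for data with finite slope. It is pointed out in [3] that no convexity property was known for the entropic step itself, and that this is why the limit in [4] comes without a rate.

For the continuous flows, [3] reproduces an estimate of Coudreuse in terms of the Fisher information. Other Wasserstein stability estimates for nonlinear diffusions are given in [8].

*Ideas used here.* Our summation over time steps adapts the error analysis of [16] and [1, Ch. 4]. The convexity of the barycentric potential of an entropic plan is well known, see [18]. The second step in the proof of Theorem 2.6 is Cordero-Erausquin's transport proof of the logarithmic Sobolev inequality [10]. Comparing a porous medium solution with a rescaled copy of itself to obtain non-degeneracy is in the spirit of [6].

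### 1.3 Contribution

Our first contribution (Theorem 2.6) is an evolution variational inequality for the entropic step. It rests on the observation that the transition kernels of the scheme are log-concave when the pressure is convex. We deduce that the scheme is within $O(\tau+\sqrt\varepsilon)$ of the flow with viscosity $\kappa$, uniformly for bounded $\kappa$ (Theorem 3.5). In particular, this gives a rate for fixed $\kappa$.

Our second contribution (Theorem 3.7) is the main result. If $p$ is convex and comparable to $s^m$, the error with respect to (1.1) is at most
$$C\Big(\tau+\Big(\frac\varepsilon\tau\Big)^{\beta}\Big),\qquad \beta:=\begin{cases}1,&1\le m\le2,\\[2pt] \dfrac{m}{2(m-1)},&m>2.\end{cases}\tag{1.2}$$
This holds uniformly in time for the Wasserstein distance, and in space-time $L^1$ for the pressure. Note that $\beta>1/2$ for every $m$.

Our third contribution concerns the model case $p(s)=s^m$, $v=0$. The Wasserstein bound (1.2) is attained for every $m$ (Theorem 4.2). If the initial pressure is non-degenerate, the error is of exact order $\tau+\varepsilon/\tau$ for every $m$ (Theorem 4.1). Thus the scaling $\varepsilon\approx\tau^2$ of [7] is, up to the logarithm, the threshold for first-order accuracy when $m\le2$. For $m>2$ the worst-case threshold is $\varepsilon\approx\tau^{3-2/m}$.

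These rates need more structure than the qualitative result of [7]. We assume that $p$ is convex, that $v$ is semiconvex, and that the datum has finite slope.

### 1.4 Notation

We write $\mathcal P$ for the probability measures on $\mathbb R^n$ with finite second moment $M$, and $W$ for the quadratic Wasserstein distance. Measures are identified with their densities. We set $H(\rho)=\int\rho\log\rho$ and $I(\rho)=\int|\nabla\rho|^2/\rho$. The relative entropy is $\mathrm{KL}$, and $\|\cdot\|_\rho$ is the norm of $L^2(\rho)$.

The heat semigroup is $P_r=e^{r\Delta}$. We let $g_x$ be the Gaussian density with mean $x$ and covariance $\frac\varepsilon2\mathrm{Id}$. We put $P:=P_{\kappa\tau}$, which is convolution with $g_0$. The conditional laws of a plan $\gamma$ given its first and second variable are $\gamma_x$ and $\gamma^y$.

The constants $c,C>0$ never depend on $\varepsilon$ or $\tau$. We write $f\asymp g$ when $cg\le f\le Cg$.

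## 2. An Evolution Variational Inequality for the Entropic Step

### 2.1 Set-up

**Assumption 2.1 (Free Energy).** The energy is $F=U+V$, where $U(\rho)=\int u(\rho)$ and $V(\rho)=\int v\rho$. It equals $+\infty$ on measures without a density.

- The function $u\in C([0,\infty))\cap C^2((0,\infty))$ satisfies $u(0)=0$. The pressure $p(s)=su'(s)-u(s)$ is convex, and $p(s)\asymp s^m$ for some $m\ge1$.
- The potential $v$ is non-negative. For some $L\ge1$, the function $v+\frac L2|x|^2$ is convex and $|\nabla v|\le L(1+|x|)$ a.e.

This covers the Fokker–Planck and porous medium equations, and it allows convex kinks in $v$. Convexity of $p$ gives $p(s)\le sp'(s)\le p(2s)$. Hence $p(s)/s$ is non-decreasing, $p'\asymp s^{m-1}$ and $u''\asymp s^{m-2}$.

Throughout, $0<\tau\le1/(2L)$ and $0<\kappa\le\kappa_0$, where $\kappa_0$ is fixed but arbitrary. Let
$$W_\varepsilon^2(\mu,\nu)=\inf_\gamma\Big\{\int|x-y|^2\,d\gamma+\varepsilon H(\gamma)\Big\},$$
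where $\gamma$ ranges over the couplings of $\mu$ and $\nu$. For $F(\mu)<\infty$, the *entropic step* from $\mu$ is the minimizer of $\frac1{2\tau}W_\varepsilon^2(\mu,\cdot)+F$. It exists and is unique by the direct method, as in [7, §3.2]. Equivalently, it minimizes $A(\mu,\cdot)+F$, where
$$A(\mu,\nu):=2\kappa\min_\gamma\int\mathrm{KL}(\gamma_x|g_x)\,d\mu(x)=\frac{W_\varepsilon^2(\mu,\nu)}{2\tau}-2\kappa H(\mu)+n\kappa\log(\pi\varepsilon).$$

### 2.2 Preliminary Results

For measures of finite entropy we have
$$A(\nu,\mu)=A(\mu,\nu)+2\kappa\big(H(\mu)-H(\nu)\big),\tag{2.1}$$
$$\frac{W^2(\mu,\nu)}{2\tau}\le A(\mu,\nu)+\kappa\big(H(\mu)-H(\nu)\big).\tag{2.2}$$
The first relation is the symmetry of $W_\varepsilon^2$. The second is the lower bound of Duong, Laschos and Renger [11]; see [12, Rem. 2.1 and §4.2].

For $a\ge0$, let $G_a=F+aH$ and $w_a(\sigma)=\nabla(p(\sigma)+a\sigma)/\sigma+\nabla v$. Since $p'\ge0$,
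$$\frac{|\nabla p(\sigma)|}\sigma+a\frac{|\nabla\sigma|}{\sigma}=|w_a(\sigma)-\nabla v|.\tag{2.3}$$

Given densities $\sigma,\eta\in\mathcal P$, let $S$ be the optimal map from $\sigma$ to $\eta$. Let $J=\det\nabla S$ and $\lambda=J^{1/n}$, so that $\sigma=J\,\eta\circ S$ holds $\sigma$-a.e. We use the following standard results.

**Proposition 2.2 (Known Facts).**

1. For $\frac n{n+2}<\alpha<1$ one has $\int\rho^\alpha\le C(1+M(\rho))^\alpha$ [7, App. A]. Hence $U,H\ge-C(1+M)^\alpha$. Upper bounds on $F$ and $M$ therefore give bounds on $|H|$ and on $\int\rho^m$.

2. Let $0\le q\in W^{1,1}$ vanish where $\sigma$ does, with $\nabla q/\sigma\in L^2(\sigma)$. By [1, Lemma 10.4.5] and the arithmetic-geometric mean inequality,
$$\int\nabla q\cdot(S-\mathrm{id})\le-n\int q\,(\lambda-1).\tag{2.4}$$

3. $G_a$ is $(-L)$-convex along generalized geodesics [1, §9.3]. If $G_a(\sigma)<\infty$ and $w_a(\sigma)\in L^2(\sigma)$, then [1, §10.4]
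$$G_a(\eta)\ge G_a(\sigma)+\int w_a(\sigma)\cdot(S-\mathrm{id})\,d\sigma-\frac L2W^2(\sigma,\eta).\tag{2.5}$$
If $\nu$ minimizes $\frac1{2\tau}W^2(\tilde\mu,\cdot)+F$, then for all $\eta\in\mathcal P$ [1, Thm. 4.1.2]
$$(1-L\tau)W^2(\nu,\eta)\le W^2(\tilde\mu,\eta)-W^2(\tilde\mu,\nu)+2\tau\big(F(\eta)-F(\nu)\big).\tag{2.6}$$

4. Let a continuous curve of densities solve $\partial_t\sigma=\operatorname{div}(\sigma w)$, with $\int\|w_t\|_{\sigma_t}^2dt<\infty$. Then its speed is at most $\|w_t\|_{\sigma_t}$, and for a.e. $t$
$$\frac d{dt}\frac12W^2(\sigma_t,\eta)=\int w_t\cdot(S-\mathrm{id})\,d\sigma_t.$$
If $\eta$ also moves in this way, the derivative is at most the sum of the two corresponding terms [1, §§8.3–8.4, Lemma 4.3.4].

5. From each datum of finite energy there is a unique gradient flow of $G_a$. It solves $\partial_t\sigma=\operatorname{div}(\sigma w_a(\sigma))$. With $\omega(t)=\|w_a(\sigma_t)\|^2_{\sigma_t}$, one has $\frac d{dt}G_a(\sigma_t)=-\omega$, and $e^{-2Lt}\omega(t)$ is non-increasing [1, Thms. 2.4.15, 11.2.1, 11.2.8].

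It will be important to keep track of the slack in displacement convexity. For $\sigma,\eta$ of finite energy, set
$$\mathcal B(\sigma,\eta):=U(\eta)-U(\sigma)+n\int p(\sigma)(\lambda-1).$$

**Lemma 2.3 (Convexity Defect).** We have $\mathcal B(\sigma,\eta)=\int_{\{\sigma>0\}}\mathfrak b$, where
$$\mathfrak b:=np(\sigma)(\lambda-1)-\int_1^Jp(\sigma/j)\,dj\ \ge\ np(\sigma)(\lambda-1-\log\lambda).\tag{2.7}$$

*Proof.* We have $U(\eta)=\int Ju(\sigma/J)$ and $\frac d{dj}\big(ju(\sigma/j)\big)=-p(\sigma/j)$, which gives the formula. Since $p(s)/s$ is non-decreasing, $\int_1^Jp(\sigma/j)\,dj\le p(\sigma)\log J$, both for $J\ge1$ and for $J\le1$. ∎

### 2.3 Euler–Lagrange Equation

In the rest of this section, $\nu$ is the entropic step from $\mu$, and $\gamma$ is the optimal plan in $A(\mu,\nu)$.

**Proposition 2.4 (Euler–Lagrange Equation).** The density $\nu$ is positive and locally Lipschitz. With $\phi:=u'(\nu)+v$, the following hold.

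1. For $\mu$-a.e. $x$, the density $\gamma_x$ is proportional to $g_x\,e^{-\phi/2\kappa}$.
2. The function $\Phi(y):=\frac12|y|^2+\tau(\phi+2\kappa\log\nu)(y)$ is smooth and convex, and $\nabla\Phi(y)$ is the mean of $\gamma^y$.
3. We have $\frac\tau2\|w_{2\kappa}(\nu)\|_\nu^2\le A(\mu,\nu)+2\kappa\big(H(\mu)-H(\nu)\big)$.

*Proof.* Let $\bar\gamma(x,y)=\mu(x)g_x(y)$. Among plans with first marginal $\mu$, the plan $\gamma$ minimizes $2\kappa\,\mathrm{KL}(\cdot|\bar\gamma)$ plus $F$ of the second marginal. This functional is convex, and it is finite at $\bar\gamma$. Replacing $\gamma$ by $(1-t)\gamma+t\bar\gamma$ changes it by at most
$$2\kappa\,\bar\gamma(\{\gamma=0\})\,t\log t+O(t).$$
Hence $\gamma>0$ holds $\bar\gamma$-a.e., and $\nu>0$ a.e.

Now perturb $\gamma$ to $(1+th)\gamma$, with $h$ bounded and $\int h(x,\cdot)\,d\gamma_x=0$. We may differentiate in $t$, because $\nu|u'(\nu)|\le p(\nu)+|u(\nu)|$ and $\nu^m$ are integrable. The result is
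$$\int h\,\big(2\kappa\log(\gamma/\bar\gamma)+\phi(y)\big)\,d\gamma=0.$$
So the bracket depends only on $x$. This means that $\gamma(x,y)=f(x)g_x(y)e^{-\phi(y)/2\kappa}$ for some $f\ge0$, which is (1).

Integrating in $x$ gives, for a.e. $y$,
$$\Phi(y)=\frac\varepsilon2\log\int e^{2x\cdot y/\varepsilon}f(x)g_0(x)\,dx .$$
The right-hand side is convex and finite a.e., hence finite everywhere and smooth. Its gradient is the mean of $\gamma^y$. The map $s\mapsto u'(s)+2\kappa\log s$ is a $C^1$ diffeomorphism from $(0,\infty)$ onto $\mathbb R$. Therefore $\nu$ has a positive, locally Lipschitz representative.

Finally, $\nabla\Phi=\mathrm{id}+\tau w_{2\kappa}(\nu)$ and $\mathrm{KL}(\gamma^y|g_y)\ge|\nabla\Phi(y)-y|^2/\varepsilon$. Integrating against $2\kappa\nu$ gives $\frac\tau2\|w_{2\kappa}(\nu)\|_\nu^2\le A(\nu,\mu)$. Now (3) follows from (2.1). ∎

**Lemma 2.5 (Log-concavity).** The function $\Psi(y):=\frac12|y|^2+\tau\phi(y)$ is convex. Equivalently, the kernels $\gamma_x$ are log-concave.

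*Proof.* Define $\Theta:\mathbb R\to\mathbb R$ by $\Theta(u'(s)+2\kappa\log s)=u'(s)$. Its derivative at that point is $p'(s)/(p'(s)+2\kappa)$. This lies in $(0,1)$ and is non-decreasing in $s$. So $\Theta$ is the supremum of its tangent lines $z\mapsto\theta z+c_\theta$, whose slopes $\theta$ lie in $(0,1)$.

The function $\Psi_0=\frac12|y|^2+\tau v$ is convex, and
$$\Psi=\Psi_0+\tau\,\Theta\Big(\frac{\Phi-\Psi_0}\tau\Big)=\sup_\theta\big\{\theta\Phi+(1-\theta)\Psi_0+\tau c_\theta\big\}.$$
This is a supremum of convex functions. ∎

### 2.4 The Variational Inequality

**Theorem 2.6.** Under Assumption 2.1, for every $\sigma\in\mathcal P$,
$$(1-L\tau)\,W^2(\nu,P\sigma)\le W^2(\mu,\sigma)+2\tau\big(F(P\sigma)-F(\nu)-A(\mu,\nu)\big).\tag{2.8}$$

*Proof.* By (2.3) and Proposition 2.4, $\nabla\phi\in L^2(\nu)$. Let $\tilde\mu=(\nabla\Psi)_\#\nu$. Since $\Psi$ is convex, $W(\tilde\mu,\nu)=\tau\|\nabla\phi\|_\nu$.

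*Step 1: $\nu$ is the classical JKO step from $\tilde\mu$.* Let $F(\eta)<\infty$. Choose random variables $Y\sim\nu$ and $Z\sim\eta$ such that $(\nabla\Psi(Y),Z)$ is an optimal coupling. Convexity of $\Psi$ gives
$$\tfrac12|\nabla\Psi(Y)-Z|^2+\tau\phi(Z)\ge\tfrac12|\nabla\Psi(Y)-Y|^2+\tau\phi(Y).$$
Convexity of $u$ gives $\int\phi\,d(\eta-\nu)\le F(\eta)-F(\nu)$. Taking expectations shows that $\nu$ minimizes $\frac1{2\tau}W^2(\tilde\mu,\cdot)+F$. By (2.6),
$$(1-L\tau)W^2(\nu,P\sigma)\le W^2(\tilde\mu,P\sigma)-\tau^2\|\nabla\phi\|_\nu^2+2\tau\big(F(P\sigma)-F(\nu)\big).\tag{2.9}$$

*Step 2: $\tilde\mu$ is close to a Gaussian blur of $\mu$.* For $\mu$-a.e. $x$, let $S_x$ be the optimal map from $\gamma_x$ to $g_x$. The functional $\mathrm{KL}(\cdot|g_x)$ is $\frac2\varepsilon$-convex. Its Wasserstein gradient at $\gamma_x$ is $\nabla\log(\gamma_x/g_x)=-\frac{2\tau}\varepsilon\nabla\phi$. The analogue of (2.5) for this functional reads
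$$0\ge\varepsilon\,\mathrm{KL}(\gamma_x|g_x)-2\tau\int\nabla\phi\cdot(S_x-\mathrm{id})\,d\gamma_x+\|S_x-\mathrm{id}\|_{\gamma_x}^2 .$$
Put $\tilde\mu_x=(\nabla\Psi)_\#\gamma_x$. Completing the square, we obtain
$$W^2(\tilde\mu_x,g_x)\le\|S_x-\nabla\Psi\|^2_{\gamma_x}\le\tau^2\|\nabla\phi\|_{\gamma_x}^2-\varepsilon\,\mathrm{KL}(\gamma_x|g_x).$$

The gradient $\nabla\gamma_x=\frac2\varepsilon(x-\nabla\Psi)\gamma_x$ is integrable, so its integral vanishes. Thus $\tilde\mu_x$ has mean $x$, as does $g_x$. Consequently, for every $x'$,
$$W^2(\tilde\mu_x,g_{x'})=|x-x'|^2+W^2(\tilde\mu_x,g_x).$$
Integrate this against an optimal plan between $\mu$ and $\sigma$. Since $W^2$ is jointly convex under mixtures,
$$W^2(\tilde\mu,P\sigma)\le W^2(\mu,\sigma)+\tau^2\|\nabla\phi\|_\nu^2-2\tau A(\mu,\nu).$$
Substituting into (2.9) proves (2.8). ∎

## 3. Error Estimates for Entropy Regularized Gradient Flows

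### 3.1 Set-up

**Assumption 3.1 (Initial Datum).** The density $\rho_0\in\mathcal P$ has finite energy and finite slope: $F(\rho_0)<\infty$ and $\nabla\rho_0^{m-1/2}\in L^2$. In addition, at least one of the following holds:

- **(a)** $\rho_0$ is bounded and compactly supported;
- **(b)** $\Delta v$ is bounded above.

The slope condition says that $w_0(\rho_0)\in L^2(\rho_0)$. It holds, for example, if $m>1$ and $\rho_0^{m-1}$ is Lipschitz with compact support.

Fix $T>0$, and put $t_k=k\tau$ and $N=\lceil T/\tau\rceil$. Let $\rho^0=\rho_0$, let $\rho^{k+1}$ be the entropic step from $\rho^k$, and set $\rho^{\varepsilon,\tau}_t=\rho^{\lceil t/\tau\rceil}$.

We write $\rho_t$ for the gradient flow of $F$ from $\rho_0$, which solves (1.1). We write $\sigma_t=\sigma_t^\kappa$ for the gradient flow of $G_\kappa$ from $\rho_0$, which solves
$$\partial_t\sigma=\Delta p(\sigma)+\kappa\Delta\sigma+\operatorname{div}(\sigma\nabla v).\tag{3.1}$$
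Errors are measured by the distance
$$\mathrm{Err}(\rho,\rho'):=\sup_{0\le t\le T}W(\rho_t,\rho_t')+\int_0^T\|p(\rho_t)-p(\rho'_t)\|_{L^1}\,dt .$$
It also controls the $m$-th power of the distance in $L^m((0,T)\times\mathbb R^n)$.

Constants may depend on $n,u,v,T,\kappa_0$, on upper bounds for $M(\rho_0)$, $F(\rho_0)$ and $\|\nabla\rho_0^{m-1/2}\|_{L^2}$, and on the bounds in (a) or (b). The estimates on the flows below are taken on $[0,T+1]$.

### 3.2 A Priori Estimates

#### 3.2.1 The Scheme

Write $F_k,H_k,M_k$ for the values of $F,H,M$ at $\rho^k$. For $k\ge1$, set
$$A_k=A(\rho^{k-1},\rho^k),\qquad W_k=W(\rho^{k-1},\rho^k),\qquad X_k=\tfrac\tau2\|w_{2\kappa}(\rho^k)\|_{\rho^k}^2 .$$
Proposition 2.4 and (2.2) give
$$X_k\le A_k+2\kappa(H_{k-1}-H_k),\qquad \frac{W_k^2}{2\tau}\le A_k+\kappa(H_{k-1}-H_k).\tag{3.2}$$

**Proposition 3.2.** For $k\le N$ we have $M_k+|F_k|+|H_k|\le C$. Moreover,
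$$\sum_{k=1}^N\Big(A_k+X_k+\frac{W_k^2}\tau\Big)\le C.$$

*Proof.* We have $A(\rho^k,P\rho^k)=0$, and $U(P\rho^k)\le U(\rho^k)$ by Jensen's inequality. Using $P\rho^k$ as a competitor therefore gives
$$A_{k+1}+F_{k+1}\le F_k+C(1+M_k)^{1/2}\,W(P\rho^k,\rho^k).$$
For $k=0$ the last term is at most $C$. For $k\ge1$, we use $W(P\rho^k,\rho^k)\le\kappa\tau\sqrt{I(\rho^k)}$ together with (2.3). The last term is then at most $\frac12X_k+C\tau(1+M_k)$. Summing and using (3.2),
$$\frac12\sum_{k\le j}A_k+F_j+\kappa H_j\le C+C\tau\sum_{k<j}M_k.\tag{3.3}$$

Next, $M_j\le2M_0+2j\sum_{k\le j}W_k^2$. By (3.2), (3.3) and Proposition 2.2(1),
$$M_j\le C(1+M_j)^\alpha+C\tau\sum_{k<j}M_k .$$
Since $\alpha<1$, Gronwall's lemma bounds $M_j$. The other bounds follow from (3.3), Proposition 2.2(1) and (3.2). ∎

#### 3.2.2 The Viscous Flow

Let $\omega(t)=\|w_\kappa(\sigma_t)\|_{\sigma_t}^2$. The energy identity gives $W^2(\sigma_t,\rho_0)\le t\,(G_\kappa(\rho_0)-G_\kappa(\sigma_t))$. With Proposition 2.2(1), it follows that
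$$M(\sigma_t)+|F(\sigma_t)|+|H(\sigma_t)|+\int_0^{T+1}\omega\le C.\tag{3.4}$$
This also holds for $\kappa=0$, that is, for $\rho_t$. For $\kappa>0$, (2.3) shows that $I(\sigma_t)$ is integrable in time.

**Lemma 3.3 (Barrier).** In case (a), $u'(\sigma_t)+\kappa\log\sigma_t\le C-c|x|^2$ a.e. In particular, $\sigma_t\le Ce^{-c|x|^2}$.

*Proof.* Let $z=u'+\kappa\log$ and $R=z^{-1}$, so that $0<R'\le R/\kappa$. Put
$$\bar\phi=C_0+Kt-e^{-Kt}|x|^2,\qquad q=\bar\phi-v,\qquad K=4+3L.$$
Then $\Delta\bar\phi\le0$ and $\nabla q\cdot\nabla\bar\phi\le\partial_t\bar\phi$. Choose $C_0$, independent of $\kappa$, so that $\rho_0\le R(q(0,\cdot))$.

Let $\chi$ be smooth and non-decreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and constant on $[1,\infty)$. Define
$$E(s,q)=\int\chi'(y)\big(s-R(q+y)\big)_+dy,\qquad \Pi(f,q)=\int_0^f\chi'(y)R(q+y)\,dy .$$
With $f=z(\sigma)-q$, we have $w_\kappa(\sigma)=\nabla f+\nabla\bar\phi$, and
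$$\partial_sE=\chi(f),\qquad \partial_qE=-\partial_q\Pi\le0,\qquad \sigma\chi'(f)\nabla f=\nabla[\Pi(f,q)]-\partial_q\Pi\,\nabla q .$$
Therefore
$$\begin{aligned}\frac d{dt}\int E(\sigma,q)&=-\int\sigma\chi'(f)\nabla f\cdot(\nabla f+\nabla\bar\phi)-\int\partial_q\Pi\,\partial_t\bar\phi\\&\le\int\Pi\,\Delta\bar\phi+\int\partial_q\Pi\,\big(\nabla q\cdot\nabla\bar\phi-\partial_t\bar\phi\big)\le0.\end{aligned}$$

The first equality is justified by mollifying $\sigma$ in space. Indeed, $s\,\partial_s^2E$ and $\partial_s\partial_qE$ are bounded because $q$ is bounded above. The fields $\nabla\sqrt\sigma$, $\sqrt\sigma\,w_\kappa(\sigma)$ and $(1+|x|)\sqrt\sigma$ are square integrable in space-time, and they are the $L^2$ limits of the corresponding fields of the mollified equation. All integrals are finite, since $\Pi+\kappa\,\partial_q\Pi\le C\sigma$.

As $\int E=0$ initially, we get $z(\sigma_t)\le q\le\bar\phi$. The Gaussian bound follows from $u''\asymp s^{m-2}$. ∎

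**Proposition 3.4.** Let $\mathcal D(t)=\int(p'(\sigma_t)+\kappa)|\nabla\sigma_t|^2/\sigma_t$. Then:

1. $F(P\sigma_t)\le F(\sigma_t)+C\varepsilon$.
2. $\int_0^{T+1}\mathcal D\le C$, and $t\mapsto H(\sigma_t)$ has total variation at most $C$.
3. $\int_0^\tau\omega+\tau\sup_{t\ge\tau}\omega(t)\le C(\tau+\kappa)$. Hence $W^2(\sigma_t,\sigma_{t'})\le C(\tau^2+\varepsilon)$ whenever $|t-t'|\le\tau$.

*Proof.* The distribution $\Delta v+nL$ is a non-negative measure. We claim that
$$\Big|\int P_r\sigma_t\,d(\Delta v)\Big|\le C\qquad\text{for }0<r\le\kappa\tau .$$
This is clear in case (b). In case (a), it follows from Lemma 3.3 and from $\int e^{-c|x|^2}d(\Delta v+nL)\le C$, which is obtained by integrating by parts.

Integrating the claim in $r$ bounds $V(P\sigma_t)-V(\sigma_t)$ by $C\varepsilon$, which gives (1). Letting $r\to0$ gives $|\int\nabla\sigma_t\cdot\nabla v|\le C$ for a.e. $t$. The chain rule for the entropy [1, §10.1.2] reads
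$$\frac d{dt}H(\sigma_t)=-\mathcal D(t)-\int\nabla\sigma_t\cdot\nabla v .$$
With (3.4), this proves (2).

For (3), let $y=\int_0^\tau\omega=G_\kappa(\rho_0)-G_\kappa(\sigma_\tau)$, so that $W^2(\rho_0,\sigma_\tau)\le\tau y$. Apply (2.5) to $F$ at $\rho_0$, and use the bound on $H$. This gives
$$y\le C\kappa+C\sqrt{\tau y}+\tfrac12L\tau y,$$
so $y\le C(\tau+\kappa)$. The remaining statements follow from the monotonicity of $e^{-2Lt}\omega$. ∎

### 3.3 Convergence to the Viscous Flow

**Theorem 3.5.** Under Assumptions 2.1 and 3.1,
$$\mathrm{Err}(\rho^{\varepsilon,\tau},\sigma^\kappa)\le C(\tau+\sqrt\varepsilon).$$

*Proof.* Write $e_k=W(\rho^k,\sigma_{t_k})$ and $\delta^2=\tau^2+\varepsilon$. Recall that $\varepsilon=4\kappa\tau$.

*Step 1: one time step.* For $t\in[t_k,t_{k+1}]$, let $r=\kappa(t_{k+1}-t)$ and $\hat\sigma_t=P_r\sigma_t$. This curve joins $P\sigma_{t_k}$ to $\sigma_{t_{k+1}}$. By (3.1), it solves
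$$\partial_t\hat\sigma=\operatorname{div}P_r\big(\nabla p(\sigma)+\sigma\nabla v\big).$$
By Jensen's inequality, its velocity has norm at most $\|w_0(\sigma_t)\|_{\sigma_t}\le\sqrt\omega+C$.

Let $d(t)=W(\hat\sigma_t,\rho^{k+1})$ and $B(t)=\mathcal B(\hat\sigma_t,\rho^{k+1})$. Let $S$ be the optimal map from $\hat\sigma_t$ to $\rho^{k+1}$. Put $\bar p=P_r(p(\sigma_t))$ and $\hat p=p(\hat\sigma_t)$. Convexity of $p$ gives $\bar p\ge\hat p$. By Proposition 2.2(4),
$$\tfrac12(d^2)'=\int\nabla\bar p\cdot(S-\mathrm{id})+\int P_r(\sigma_t\nabla v)\cdot(S-\mathrm{id}).$$

We start with the second integral. Take $Y\sim\sigma_t$ and an independent centered Gaussian $Z$ with covariance $2r\,\mathrm{Id}$. Since $\mathbb E[\nabla v(Y)\cdot Z]=0$, the integral equals $\mathbb E[\nabla v(Y)\cdot(S(Y+Z)-Y)]$. By semiconvexity of $v$, it is at most
$$V(\rho^{k+1})-V(\sigma_t)+Ld^2+C\varepsilon .$$

By (2.4) and the definition of $\mathcal B$, the first integral is at most
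$$U(\rho^{k+1})-U(\hat\sigma_t)-B+n\int(\bar p-\hat p)(1-\lambda).$$
Apply the first inequality of Lemma A.1 with $a=\hat p/2$ and $b=\bar p-\hat p$, and then (2.7). The last term is at most $\frac12B+8n\int(\sqrt{\bar p}-\sqrt{\hat p})^2$. Lemma A.2 bounds both this integral and $U(\sigma_t)-U(\hat\sigma_t)$ by $C\varepsilon\mathcal D$. Thus
$$\tfrac12(d^2)'+\tfrac12B\le F_{k+1}-F(\sigma_t)+Ld^2+C\varepsilon(1+\mathcal D).\tag{3.5}$$

Theorem 2.6 with $\mu=\rho^k$ and $\sigma=\sigma_{t_k}$, together with Proposition 3.4(1), gives
$$\tfrac12(1-L\tau)\,d(t_k)^2\le\tfrac12e_k^2+\tau\big(F(\sigma_{t_k})-F_{k+1}-A_{k+1}\big)+C\tau\varepsilon.\tag{3.6}$$
The triangle inequality and Proposition 3.4(3) give $d(t)^2\le C(e_k^2+W_{k+1}^2+\delta^2)$.

Now integrate (3.5) over $[t_k,t_{k+1}]$ and add (3.6). The terms $F_{k+1}$ cancel. Summing over $k<j\le N$ and using Propositions 3.2 and 3.4(2), we find
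$$\frac12e_j^2+\frac12\int_0^{t_j}B\le Q_j-\tau\sum_{k\le j}A_k+C\tau\sum_{k<j}e_k^2+C\delta^2,\tag{3.7}$$
where
$$Q_j=\sum_{k<j}\int_{t_k}^{t_{k+1}}\big(F(\sigma_{t_k})-F(\sigma_t)\big)\,dt .$$
Each of the first two terms on the right of (3.7) is of order $\tau$. The next two steps show that they cancel to leading order.

*Step 2: the term $Q_j$.* By Proposition 3.4(2), replacing $F$ by $G_\kappa$ in $Q_j$ costs at most $C\kappa\tau$. The resulting sum is
$$\sum_{k<j}\int_{t_k}^{t_{k+1}}(t_{k+1}-t)\,\omega\,dt=\frac\tau2\int_0^{t_j}\omega+\sum_{k<j}\int_{t_k}^{t_{k+1}}\Big(t_k+\frac\tau2-t\Big)\omega\,dt .$$
In the last sum, the term $k=0$ is at most $\frac\tau2\int_0^\tau\omega$. By monotonicity of $e^{-2Lt}\omega$, each term with $k\ge1$ is at most
$$\frac{\tau^2}8\big(e^{2L\tau}\omega(t_k)-e^{-2L\tau}\omega(t_{k+1})\big).$$
These terms add up to at most $C\tau^2\sup_{t\ge\tau}\omega$. Proposition 3.4(3), the energy identity and (3.4) now give
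$$Q_j\le\frac\tau2\big(F_0-F(\sigma_{t_j})\big)+C\delta^2.\tag{3.8}$$

*Step 3: the action.* For $k\ge1$, (2.5) and Young's inequality give
$$G_{2\kappa}(\rho^k)-G_{2\kappa}(\eta)\le X_k+\frac{1+L\tau}{2\tau}W^2(\rho^k,\eta).$$
Use this with $\eta=\rho^{k+1}$ for $k<j$, and with $\eta=\sigma_{t_j}$ for $k=j$. In the same way, the finite slope of $\rho_0$ gives $F_0-F_1\le C\tau+\frac{1+L\tau}{2\tau}W_1^2$.

Add these inequalities and use (3.2). The entropies telescope and are bounded, and $\sum W_k^2\le C\tau$. Since $L\tau\le\frac12$, we obtain
$$F_0-F(\sigma_{t_j})\le2\sum_{k\le j}A_k+\frac3{4\tau}e_j^2+C(\tau+\kappa).\tag{3.9}$$

*Step 4: conclusion.* Combining (3.7), (3.8) and (3.9),
$$\frac18e_j^2+\frac12\int_0^{t_j}B\le C\tau\sum_{k<j}e_k^2+C\delta^2 .$$
Gronwall's lemma gives $e_j\le C\delta$ and $\int_0^{t_N}B\le C\delta^2$. By Proposition 3.4(3), both $W(\rho_t^{\varepsilon,\tau},\sigma_t)$ and $d(t)$ are then at most $C\delta$.

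It remains to estimate the pressure. For $t\in(t_k,t_{k+1})$, Lemma A.3 and (2.3) give
$$\|p(\hat\sigma_t)-p(\rho^{k+1})\|_{L^1}\le C\Big(B+\sqrt B+\big(1+\sqrt{X_{k+1}/\tau}\big)\,d(t)\Big).$$
Lemma A.2 gives $\|p(\hat\sigma_t)-p(\sigma_t)\|_{L^1}\le C\sqrt{\varepsilon\mathcal D}$. By the Cauchy–Schwarz inequality, the time integrals of both bounds are at most $C\delta$. ∎

### 3.4 Convergence to the Nonlinear Diffusion PDE

For $0<\theta\le1$, define the following quantity, which depends only on the exact solution:
$$\Lambda_\theta:=\int_0^T\!\!\int_{\{\rho_t>0\}}\rho_t^{\,1-\theta(m-1)}\,dx\,dt .$$

**Proposition 3.6 (Vanishing Viscosity).** We have $\sup_{t\le T}W^2(\sigma^\kappa_t,\rho_t)\le C\kappa$. Moreover, with $C$ also depending on $\theta$,
$$\mathrm{Err}(\sigma^\kappa,\rho)\le C\kappa^{(1+\theta)/2}\Lambda_\theta^{1/2}.$$

*Proof.* Let $d=W(\rho_t,\sigma_t)$ and $B=\mathcal B(\rho_t,\sigma_t)$. We differentiate $d^2$ using Proposition 2.2(4).

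By (2.4) and semiconvexity of $v$, the term coming from $\rho$ is at most $F(\sigma_t)-F(\rho_t)-B+\frac L2d^2$. By (2.5), the term coming from $\sigma$ is at most $G_\kappa(\rho_t)-G_\kappa(\sigma_t)+\frac L2d^2$. Hence
$$\tfrac12(d^2)'+B\le Ld^2+\kappa\big(H(\rho_t)-H(\sigma_t)\big)=Ld^2+n\kappa\int\rho_t\log\lambda .$$
The first claim follows from (3.4).

For the second claim, apply the second inequality of Lemma A.1 with $a=p(\rho_t)/2$ and $b=\kappa\rho_t$. By (2.7),
$$n\kappa\int\rho_t\log\lambda\le\frac12B+C\kappa^{1+\theta}\int_{\{\rho_t>0\}}\rho_t^{\,1-\theta(m-1)} .$$
Gronwall's lemma gives $\sup d^2+\int_0^TB\le C\kappa^{1+\theta}\Lambda_\theta$. The pressure estimate follows from Lemma A.3, (2.3) and (3.4). Here we may assume $\kappa^{1+\theta}\Lambda_\theta\le1$, because $\mathrm{Err}(\sigma^\kappa,\rho)\le C$ in any case. ∎

**Theorem 3.7 (Main Result).** Under Assumptions 2.1 and 3.1, for every $\theta\in(0,1]$,
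$$\mathrm{Err}(\rho^{\varepsilon,\tau},\rho)\le C\big(\tau+\kappa+\kappa^{(1+\theta)/2}\Lambda_\theta^{1/2}\big),\tag{3.10}$$
where $C$ also depends on $\theta$. If $\rho_0$ is bounded and compactly supported, then with $\beta$ as in (1.2),
$$\mathrm{Err}(\rho^{\varepsilon,\tau},\rho)\le C\big(\tau+(\varepsilon/\tau)^\beta\big).\tag{3.11}$$

*Proof.* Since $\sqrt\varepsilon=2\sqrt{\kappa\tau}\le\tau+\kappa$, estimate (3.10) follows from Theorem 3.5 and Proposition 3.6.

If $m=1$, then $\Lambda_1=T$, which gives (3.11). If $m>1$, then $u'$ is bounded below, so Lemma 3.3 gives $\sigma_t^\kappa\le\exp((C-c|x|^2)/\kappa)$. Let $\kappa\to0$ and use the first claim of Proposition 3.6. This shows that $\rho_t$ is supported in a fixed ball. It is also bounded, by Lemma 3.3.

Choose $\theta=\min\{1,1/(m-1)\}$. The exponent in $\Lambda_\theta$ is then non-negative, so $\Lambda_\theta\le C$. Finally, $(1+\theta)/2=\beta$. ∎

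**Remark 3.8.** In case (b), no condition on the support is needed to beat the exponent $1/2$. By Proposition 2.2(1), $\Lambda_\theta\le C$ whenever $\theta(m-1)<2/(n+2)$. In particular, the error is $O(\tau+\varepsilon/\tau)$ for $1\le m<1+2/(n+2)$.

## 4. The Porous Medium Equation

In this section $v=0$ and $p(s)=s^m$, with $u(s)=s^m/(m-1)$ if $m>1$ and $u(s)=s\log s$ if $m=1$.

For bounded, compactly supported data, Lemma 3.3 shows that $\sigma^\kappa$ and $\rho$ are bounded distributional solutions. By the uniqueness theorem of [5], they coincide with the usual weak solutions. We may therefore use the classical theory [19], including the comparison principle for bounded weak sub- and supersolutions.

### 4.1 Non-degenerate Data

**Theorem 4.1.** Let $m>1$ and $u'(\rho_0)=q_+$. Assume that $q\in C^2(\mathbb R^n)$ equals a negative constant outside a ball, and that $\nabla q\neq0$ on $\{q=0\}$. Then
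$$\mathrm{Err}(\rho^{\varepsilon,\tau},\rho)\le C(\tau+\varepsilon/\tau),$$
where $C$ also depends on $q$.

This includes the Barenblatt profiles. No regularity of the free boundary is assumed for $t>0$, so fronts may collide and holes may close.

*Proof.* By Theorem 3.7, it suffices to show that $\Lambda_1<\infty$ when $m>2$.

The function $\zeta=u'(\rho)$ is continuous, and it is smooth where it is positive for $t>0$. There it satisfies
$$\mathcal L\zeta:=\partial_t\zeta-(m-1)\zeta\Delta\zeta-|\nabla\zeta|^2=0.$$
The distribution $\Delta q_+$ is bounded below. By the Aronson–Bénilan argument, such a bound persists for all times ([2]; see also [15, §3]). Fix $K>0$ with $\Delta q\ge-K$ and $\Delta\zeta\ge-K$.

We first record a criterion. Let $f=(u')^{-1}$. Suppose that $Q$ is continuous, that it is of class $C^{1,2}$ near $\{Q\ge0\}$, and that $\mathcal LQ\ge0$ on $\{Q>0\}$. Then $f(Q_+)$ is a weak supersolution.

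To see this, put $f_\delta(Q)=f(Q)\chi(Q/\delta)$, where $\chi$ is a smooth non-decreasing cutoff that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Since $(m-1)Qf'=f$,
$$\partial_tf_\delta(Q)-\operatorname{div}\big(f_\delta(Q)\nabla Q\big)=f_\delta'(Q)\,\mathcal LQ+(m-1)f(Q)\,\tfrac Q\delta\,\chi'\big(\tfrac Q\delta\big)\Delta Q .$$
The last term tends to zero locally uniformly as $\delta\to0$, which proves the criterion. The same argument applies to subsolutions.

*Step 1: initial growth.* Choose $c_0>0$ such that $|\nabla q|^2\ge c_0$ on $\{|q|\le c_0\}$. Put $b=c_0/e$, $K_1=(m-1)K+1$ and $h_0=1/K_1$.

Let $Q=e^{-K_1t}(q+bt)$ for $t\le h_0$. On $\{Q>0\}$,
$$e^{K_1t}\mathcal LQ\le b-(q+bt)-|\nabla q|^2/e\le0,$$
as one checks separately for $q\ge c_0$ and for $|q|\le c_0$. By comparison,
$$\zeta(h,\cdot)\ge\vartheta\,(q+bh)\qquad\text{for }0<h\le h_0,\quad\text{where }\vartheta=e^{-K_1h}.$$

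*Step 2: propagation.* Fix such an $h$. Let $y(t)=\vartheta bh\,e^{-(m-1)Kt}$ and $Q(t,\cdot)=\zeta(t+h,\cdot)-y(t)$. On $\{Q>0\}$,
$$\mathcal LQ=(m-1)\,y\,(\Delta\zeta+K)\ge0 .$$
Also $Q(0,\cdot)\ge\vartheta q$. The function $\vartheta\zeta(\vartheta t,\cdot)$ corresponds to the solution with initial value $\vartheta q_+$. So comparison gives $Q_+(t,\cdot)\ge\vartheta\zeta(\vartheta t,\cdot)$.

In particular, if $\zeta(t_0,x)>0$ for some $t_0\le T$, then
$$\zeta(e^{K_1h}t_0+h,\,x)\ge ch\qquad\text{for all }0<h\le h_0 .$$
The time increment $e^{K_1h}t_0+h-t_0$ lies between $h$ and $Ch$. Hence $\zeta(t,x)\ge c(t-t_0)$ for $0<t-t_0\le h_0$. Iterating in time, we get
$$\zeta(t,x)\ge c\min\{t-t_*(x),\,h_0\}\qquad\text{for }t_*(x)<t\le T,$$
where $t_*(x)=\inf\{t:\zeta(t,x)>0\}$.

Finally, $\rho^{2-m}$ is a constant multiple of $\zeta^{-(m-2)/(m-1)}$, and $(m-2)/(m-1)<1$. Its time integral over $\{\zeta>0\}$ is therefore bounded uniformly in $x$. The support is bounded, so $\Lambda_1<\infty$. ∎

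### 4.2 Optimality

Let $\mathcal E=\sup_{t\le T}W(\rho_t^{\varepsilon,\tau},\rho_t)$, and assume $\tau\le T$.

**Theorem 4.2.**

1. For every $m\ge1$ and every datum satisfying Assumption 3.1, $\mathcal E\ge c(\tau+\varepsilon/\tau)$.
2. Let $m>2$. For all small $\kappa$ there is a datum $\rho_0^\kappa$ for which $\mathcal E\ge c(\tau+(\varepsilon/\tau)^\beta)$. These data are supported in a fixed ball, and $(\rho_0^\kappa)^{m-1}$ is Lipschitz uniformly in $\kappa$. In particular, the constant in (3.11) is uniform over this family.

*Proof.* For $\kappa\ge0$,
$$\frac d{dt}M(\sigma^\kappa_t)=2n\int(\sigma^\kappa_t)^m+2n\kappa.\tag{4.1}$$
The moment bound implies $\int\rho_t^m\ge c$. It also implies that differences of second moments are at most $C$ times the Wasserstein distance. Thus (4.1) with $\kappa=0$ gives $W(\rho_0,\rho_\tau)\ge c\tau$. Since $\rho^{\varepsilon,\tau}$ is constant on $(0,\tau]$, we get $\mathcal E\ge c\tau$.

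Let $\mathcal E'=\sup_{t\le T}W(\sigma^\kappa_t,\rho_t)$. Suppose that $\mathcal E'\ge c\kappa^{\beta'}$ for some $\beta'\le1$. Then Theorem 3.5 and Young's inequality give $\mathcal E\ge\frac c2\kappa^{\beta'}-C\tau$. Together with $\mathcal E\ge c\tau$, this yields $\mathcal E\ge c'(\tau+\kappa^{\beta'})$. It therefore remains to bound $\mathcal E'$ from below.

*Proof of (1).* By (4.1),
$$2n\kappa T\le C\mathcal E'+2n\int_0^T\Big|\int(\sigma_t^m-\rho_t^m)\Big|\,dt .$$
The inner integral vanishes for $m=1$. For $m>1$ it equals $(m-1)(U(\sigma_t)-U(\rho_t))$. By (2.5), (2.3) and (3.4), its absolute value has time integral at most $C\mathcal E'$. Hence $\mathcal E'\ge c\kappa$.

*Proof of (2).* Fix a time-shifted Barenblatt solution $b(t,x)$ whose mass is so small that it is supported in the unit ball for $0\le t\le T$. Put $\ell=\sqrt\kappa$ and $h=\kappa^{1/(m-1)}$. Let $x_i$ range over the points of $6\ell\,\mathbb Z^n$ in the unit ball.

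The functions $h\,b(t,(x-x_i)/\ell)$ solve the porous medium equation. They have disjoint supports, and their total mass is comparable to $h$. Add one more time-shifted Barenblatt solution that carries the remaining mass. Center it at a fixed point, so far away that it vanishes on $\{|x|\le3\}$ up to time $T$.

The supports are disjoint, so the sum is the exact solution $\rho_t$. Let $\rho_0^\kappa$ be its initial value. Since $h^{m-1}/\ell=\sqrt\kappa$, the function $(\rho_0^\kappa)^{m-1}$ is uniformly Lipschitz.

Let $\tilde b$ solve $\partial_t\tilde b=\Delta(\tilde b^m+\tilde b)$ with $\tilde b(0,\cdot)=b(0,\cdot)$. This equation is uniformly parabolic, so $\tilde b(T,\cdot)>0$ everywhere. By scaling and comparison,
$$\sigma^\kappa_T(x)\ge h\,\tilde b\big(T,(x-x_i)/\ell\big)\qquad\text{for every }i .$$
So $\sigma_T^\kappa$ gives mass at least $ch$ to the union of the disjoint annuli $\{2\ell<|x-x_i|<3\ell\}$. This set lies at distance at least $\ell$ from the support of $\rho_T$. Therefore
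$$W^2(\sigma_T^\kappa,\rho_T)\ge ch\ell^2=c\,\kappa^{m/(m-1)}=c\,\kappa^{2\beta}.\qquad∎$$

**Remark 4.3.** The term $\tau$ cannot in general be removed by looking only at the times $t_k$. Take $v=|x|^2/2$, any admissible $u$, and a datum with non-zero mean. By Proposition 2.4(2), the mean of $\rho^k$ is $(1+\tau)^{-k}$ times the initial mean. For the exact flow the factor is $e^{-t_k}$.

## Conclusion

For convex pressures comparable to $s^m$ and semiconvex potentials, the worst-case Wasserstein error of the entropic JKO scheme has exact order $\tau+(\varepsilon/\tau)^\beta$ on the class of data considered here. When $\beta=1$, the best choice of time step for a given $\varepsilon$ is $\tau\approx\sqrt\varepsilon$. The resulting error is $\varepsilon^{1/2}$, where the previous estimates gave $\varepsilon^{1/3}$.

We have not obtained rates for non-convex pressures or for merely Lipschitz potentials. We also do not know whether the term $\sqrt\varepsilon$ in Theorem 3.5 can be removed, which would give first order for fixed $\kappa$.

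## Appendix A. Useful Results

**Lemma A.1.** For $a,\lambda>0$, $b\ge0$ and $0<\theta\le1$,
$$b(1-\lambda)\le a(\lambda-1-\log\lambda)+\frac{b^2}{a+b},\qquad b\log\lambda\le a(\lambda-1-\log\lambda)+\frac{b^{1+\theta}}{\theta\,a^\theta}.$$

*Proof.* Subtract $a(\lambda-1-\log\lambda)$ from each left-hand side and maximize over $\lambda$. The two maxima are $b-a\log(1+b/a)$ and $a\int_0^{b/a}\log(1+x)\,dx$. Now use $\frac x{1+x}\le\log(1+x)\le x^\theta/\theta$. ∎

**Lemma A.2 (Heat Smoothing).** Let $\sigma\in\mathcal P$ have finite energy. Let $\hat\sigma=P_r\sigma$ and $D=\int p'(\sigma)|\nabla\sigma|^2/\sigma$. Then each of
$$U(\sigma)-U(\hat\sigma),\qquad\int\Big(\sqrt{P_r(p(\sigma))}-\sqrt{p(\hat\sigma)}\Big)^2,\qquad\int\big(\sigma^{m/2}-\hat\sigma^{m/2}\big)^2$$
is at most $CrD$. Consequently, $\|p(\sigma)-p(\hat\sigma)\|_{L^1}\le C\big(rD\int\sigma^m\big)^{1/2}$.

*Proof.* Let $\mathrm{Br}(a|b)=\int_b^a(a-s)u''(s)\,ds$. By $u''\asymp s^{m-2}$ and homogeneity,
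$$\mathrm{Br}(a|b)\ge c\,(a^{m/2}-b^{m/2})^2,$$
and the reverse inequality holds as well when $m>1$.

Let $Z$ be a centered Gaussian with covariance $2r\,\mathrm{Id}$, and put $a=\sigma(x+Z)$. Then $\mathbb Ea=\hat\sigma(x)$, so
$$U(\sigma)-U(\hat\sigma)=\int\mathbb E\,\mathrm{Br}(a|\hat\sigma(x))\,dx .$$
We also have
$$\int\mathbb E\big(a^{m/2}-\sigma(x)^{m/2}\big)^2dx\le2nr\,\|\nabla\sigma^{m/2}\|^2_{L^2}\le CrD.\tag{A.1}$$

If $m>1$, use that the mean minimizes $b\mapsto\mathbb E\,\mathrm{Br}(a|b)$. We may thus replace $\hat\sigma(x)$ by $\sigma(x)$ and apply (A.1). If $m=1$, comparing $u''$ with $1/s$ gives
$$U(\sigma)-U(\hat\sigma)\le C\big(H(\sigma)-H(\hat\sigma)\big)\le CrI(\sigma)\le CrD .$$
This proves the first bound. It also shows that $\int\mathbb E(a^{m/2}-\hat\sigma(x)^{m/2})^2dx\le CrD$.

The function $\sqrt{p(s)}$ is Lipschitz in $s^{m/2}$. The other two bounds therefore follow from the triangle inequality in $L^2$ and (A.1). The last claim follows from $|p(a)-p(b)|\le C|a^m-b^m|$ and the Cauchy–Schwarz inequality. ∎

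**Lemma A.3 (The Defect Controls the Pressure).** Let $\sigma,\eta\in\mathcal P$ have finite energy, and let $\mathcal B=\mathcal B(\sigma,\eta)$. Then
$$\|p(\sigma)-p(\eta)\|_{L^1}\le C\Big(\mathcal B+\Big(\mathcal B\int\sigma^m\Big)^{1/2}+\Big\|\frac{\nabla p(\eta)}\eta\Big\|_\eta W(\sigma,\eta)\Big).$$

*Proof.* It suffices to bound
$$\|\sigma^m-\eta^m\|_{L^1}=2\int(\sigma^m-\eta^m)_++\int\sigma^m(J^{1-m}-1).\tag{A.2}$$
Let $\Omega=\{\sigma>0,\ \frac12\le J\le2\}$. By (2.7), $\mathfrak b\ge c\sigma^m(J-1)^2$ on $\Omega$, and $\mathfrak b\ge c\sigma^m$ outside $\Omega$. Where $J<\frac12$, we also have
$$\mathfrak b\ge J\,p\Big(\frac\sigma{2J}\Big)-np(\sigma)\ge c\sigma^mJ^{1-m}-C\sigma^m .$$
So the complement of $\Omega$ contributes at most $C\mathcal B$ to (A.2).

Put $f=\eta^{m-1/2}$. On $\Omega$, the identity $\sigma=J\,\eta\circ S$ gives
$$(\sigma^m-\eta^m)_++\sigma^m|J^{1-m}-1|\le C\sigma^m|J-1|+C\sqrt\sigma\,|f\circ S-f| .$$
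The first term on the right integrates to at most $C(\mathcal B\int\sigma^m)^{1/2}$.

For the second term, the maximal function inequality [13] provides $\Gamma\ge0$ with
$$\|\Gamma\|_{L^2}\le C\|\nabla f\|_{L^2}\le C\|\nabla p(\eta)/\eta\|_\eta$$
such that $|f(x)-f(y)|\le|x-y|\,(\Gamma(x)+\Gamma(y))$ for $x,y$ outside a null set. Since $J\ge\frac12$ on $\Omega$, we have $\int_\Omega(\Gamma\circ S)^2\le2\int\Gamma^2$. The Cauchy–Schwarz inequality then bounds the integral of the second term by $C\,W(\sigma,\eta)\|\Gamma\|_{L^2}$. ∎

## References

1. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
2. D. G. Aronson, P. Bénilan, Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$, *C. R. Acad. Sci. Paris* 288 (1979).
3. A. Baradat, S. Cherf, A convergence rate for the entropic JKO scheme, arXiv:2604.08283.
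4. A. Baradat, A. Hraivoronska, F. Santambrogio, Using Sinkhorn in the JKO scheme adds linear diffusion, arXiv:2502.12666.
5. H. Brezis, M. G. Crandall, Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$, *J. Math. Pures Appl.* 58 (1979).
6. L. A. Caffarelli, J. L. Vázquez, N. I. Wolanski, Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation, *Indiana Univ. Math. J.* 36 (1987).
7. G. Carlier, V. Duval, G. Peyré, B. Schmitzer, Convergence of entropic schemes for optimal transport and gradient flows, *SIAM J. Math. Anal.* 49 (2017); arXiv:1512.02783.
8. J. A. Carrillo, P. Gwiazda, J. Skrzeczkowski, A new formula for the Wasserstein distance between solutions to (nonlinear) continuity equations, arXiv:2603.25634.
9. S. Cherf, F. Coudreuse, S. Farinelli, S. Di Marino, E. Naldi, F. Santambrogio, Contractivity of Wasserstein proximal operators under convexity along generalized geodesics, arXiv:2612.21134.
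10. D. Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, *Arch. Ration. Mech. Anal.* 161 (2002).
11. M. H. Duong, V. Laschos, M. Renger, Wasserstein gradient flows from large deviations of many-particle limits, *ESAIM Control Optim. Calc. Var.* 19 (2013), with erratum.
12. M. Erbar, J. Maas, M. Renger, From large deviations to Wasserstein gradient flows in multiple dimensions, *Electron. Commun. Probab.* 20 (2015); arXiv:1505.05712.
13. P. Hajłasz, Sobolev spaces on an arbitrary metric space, *Potential Anal.* 5 (1996).
14. R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker–Planck equation, *SIAM J. Math. Anal.* 29 (1998).
15. I. Kim, Y. P. Zhang, Porous medium equation with a drift: free boundary regularity, *Arch. Ration. Mech. Anal.* 242 (2021).
16. R. H. Nochetto, G. Savaré, C. Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, *Comm. Pure Appl. Math.* 53 (2000).
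17. G. Peyré, Entropic approximation of Wasserstein gradient flows, *SIAM J. Imaging Sci.* 8 (2015).
18. A.-A. Pooladian, J. Niles-Weed, Entropic estimation of optimal transport maps, arXiv:2109.12004.
19. J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
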